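\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\pten}{\widehat{\otimes}_\pi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ejem}[thm]{Example}
\numberwithin{equation}{section}

\title[Optimal tensor representations in $L_1(\mu,Y)$]{Banach spaces $Y$ for which every function in $L_1(\mu,Y)$ has an optimal tensor representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B04; 46B20; 46B22; 46B28}
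\keywords{Norm-attainment; Projective tensor product; $L_1$-predual; Lipschitz-free space; Polyhedral space}

\begin{document}

\begin{abstract}
García-Lirola and Guerrero-Viu proved that every element of $L_1(\mu)\pten Y$ attains its projective norm when the real Banach space $Y$ is countably convexly generated (CCG). We replace this hypothesis by a necessary and sufficient one, for real and complex scalars. For real $Y$ and $\mu$ not purely atomic, it says that every Radon probability on $S_Y$ charges a closed ball properly contained in $B_Y$. We prove that the new condition is equivalent to being CCG for separable spaces that are $1$-complemented in their bidual, have the Radon--Nikodým property, or are Lipschitz-free spaces. In general it is strictly weaker: it holds in every real $L_1$-predual, in particular in every real $C(K)$, and some separable $L_1$-preduals are not CCG. Finally, we show that it can fail for polyhedral spaces, which answers a question of the same authors.
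\end{abstract}

\maketitle

\section{Introduction}

The norm of a projective tensor product is an infimum over representations, and one may ask when this infimum is a minimum. The systematic study of the set $\NA_\pi(X\pten Y)$ of tensors for which this happens began in \cite{DJRR}. For $X=L_1(\mu)$ the tensor product is the Bochner space $L_1(\mu,Y)$. The problem is then to write a function $u$ as $\sum_n f_n(\cdot)y_n$ with $\norm u=\sum_n\norm{f_n}\norm{y_n}$.

This is always possible if $\mu$ is purely atomic \cite[Proposition 3.6]{DJRR}. For other measures, the following is known about the equality
\begin{equation}\label{eq:all}
\NA_\pi(L_1(\mu)\pten Y)=L_1(\mu)\pten Y.
\end{equation}
\begin{enumerate}
\item It holds if $Y$ is the dual of a subspace of an $\ell_1(I)$-predual \cite{GGR}. Related results for duals of II-polyhedral spaces appear in \cite{HKMR}.
\item By the main theorem of García-Lirola and Guerrero-Viu \cite[Theorem 5.4]{GG}, it holds if $Y$ is real and \emph{countably convexly generated} (CCG), meaning that every point of $S_Y$ is a convex series of elements of one countable subset of $S_Y$. They deduce \eqref{eq:all} for $c_0(I)$, for $L_\infty(\nu)$, for $C(K)$ with $K$ totally disconnected, and for Lipschitz-free spaces over complete scattered metric spaces.
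\item It fails if $Y$ is strictly convex and $\dim Y\geq2$, and if $Y=L_1(\nu)$ with $\nu$ not purely atomic \cite[Corollary 3.9 and Theorem 4.10]{GG}. Further negative results for dual spaces are given in \cite{ADGJR}.
\end{enumerate}
These results do not say which spaces satisfy \eqref{eq:all}, nor whether a separable space that satisfies it must be CCG. The polyhedral case is posed as a problem in \cite[Question 5.13]{GG}. We address these three points.

The paper is organized as follows. Section \ref{sec:prelim} contains notation and two auxiliary lemmas. In Section \ref{sec:general} we describe $\NA_\pi(L_1(\mu)\pten Y)$ for every real or complex $Y$ (Theorem \ref{thm:description}). We also prove that, for $\mu$ not purely atomic, \eqref{eq:all} is equivalent to a condition on inscribed balls, which we call being \emph{almost CCG} (Theorem \ref{thm:main}). Section \ref{sec:converse} establishes the converse of \cite[Theorem 5.4]{GG} for separable spaces of the following kinds.
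\begin{itemize}
\item Spaces that are $1$-complemented in their bidual (Theorem \ref{thm:IP}).
\item Spaces with the Radon--Nikodým property (RNP). Here \eqref{eq:all} holds exactly when $B_Y$ has countably many extreme points up to rotation (Theorem \ref{thm:RNP}).
\item Lipschitz-free spaces, for which we obtain a purely metric characterization of \eqref{eq:all} (Theorem \ref{thm:free}).
\end{itemize}
In Section \ref{sec:preduals} we prove \eqref{eq:all} for all real $L_1$-preduals (Theorem \ref{thm:predual}), and deduce that the converse is false for general separable spaces (Example \ref{ex:Mspace}). It remains false if one only asks that the compact subsets of $S_Y$ be countably generated (Theorem \ref{thm:compact}). So the measures in our characterization cannot be replaced by compact sets. Lastly, Section \ref{sec:poly} answers \cite[Question 5.13]{GG}: the answer is positive for (VI)-polyhedral spaces and negative in general.

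\section{Notation and Preliminaries}\label{sec:prelim}

Banach spaces are non-zero and over $\K=\R$ or $\mathbb C$, and $\T=\{\theta\in\K:|\theta|=1\}$. We write $B_Y$, $S_Y$ and $B(x,r)$ for the closed unit ball, the unit sphere, and the closed ball of centre $x$ and radius $r\geq0$. Lebesgue measure is denoted by $\lambda$.

\subsection{Measure theory}
As in \cite{GG}, a measure $\mu$ is \emph{not purely atomic} if some set $A$ with $0<\mu(A)<\infty$ contains no atoms. A Borel probability on $S_Y$ is Radon if and only if it is concentrated on a separable set. We use the following standard facts, in which $P$ and $Q$ are Polish spaces (see \cite[Sections 8, 17, 18, 21 and 29]{Kechris}, and \cite[Lemma 2.2]{GG} for the first one).
\begin{itemize}
\item[(M1)] If $A$ is as above, every Borel probability on $P$ is the distribution of a measurable map $A\to P$ with respect to $\mu/\mu(A)$.
\item[(M2)] (Jankov--von Neumann) The projection on $P$ of a Borel set $R\subseteq P\times Q$ is analytic. On this projection there is a map with graph in $R$ (a \emph{selector}) that is measurable for the $\sigma$-algebra generated by the analytic sets. The sets of this $\sigma$-algebra are universally measurable and have the Baire property.
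\item[(M3)] A Baire measurable map $P\to Q$ has a continuous restriction to a dense $G_\delta$ set. An uncountable analytic set contains a Cantor set.
\item[(M4)] The space $\mathcal P(P)$ of Borel probabilities with the weak topology is Polish, and it is compact if $P$ is. The finitely supported measures are dense in it. If $R\subseteq P\times Q$ is closed, then $(m,q)\mapsto m\{p:(p,q)\in R\}$ is upper semicontinuous on $\mathcal P(P)\times Q$.
\end{itemize}

\subsection{Projective tensor product and norm-attainment}
We identify $L_1(\mu)\pten Y$ with $L_1(\mu,Y)$ through $(f\otimes y)(\omega)=f(\omega)y$ \cite[Example 2.19]{Ryan}. A tensor $u$ belongs to $\NA_\pi(L_1(\mu)\pten Y)$ if it has an \emph{optimal representation}, that is, $u=\sum_nf_n\otimes y_n$ with $\norm u=\sum_n\norm{f_n}\norm{y_n}$.

For a countable set $D\subseteq S_Y$ put
\[
\sigma(D)=\Big\{y\in Y: y=\sum_na_ne_n\text{ for some }e_n\in D,\ a_n\in\K\text{ with }\sum_n|a_n|=\norm y\Big\}.
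\]
We call $Y$ \emph{CCG} if $\sigma(D)=Y$ for some countable $D$. This is \cite[Definition 5.1]{GG} in the real case, and the variant discussed in \cite[Remark 5.14]{GG} in the complex case.

\subsection{Auxiliary results}
In any Banach space, write
\[
x\preceq y\quad\text{if}\quad\norm x+\norm{y-x}=\norm y.
\]
This relation is closed, and it is transitive by the triangle inequality. Moreover $tx\preceq x$ for $0\leq t\leq1$. If $x\preceq y$, then $y-x\preceq y$ and $ax\preceq ay$ for all $a\in\K$. We also have
\begin{equation}\label{eq:functional}
x\preceq y,\quad f\in B_{Y^*},\quad f(y)=\norm y\quad\Longrightarrow\quad f(x)=\norm x.
\end{equation}

For $d\in Y$ with $0<\norm d\leq1$, the \emph{contact set} of $d$ is the closed set
\[
\Gamma(d)=\{y\in S_Y:\theta d\preceq y\text{ for some }\theta\in\T\}=S_Y\cap\bigcup_{\theta\in\T}B(\theta d,1-\norm d).
\]
Every extreme point of $B_Y$ that lies in $\Gamma(d)$ belongs to $\T d/\norm d$. For $e,y\in S_Y$, some non-zero multiple of $e$ is $\preceq y$ if and only if $y\in\Gamma(e/k)$ for some $k\in\N$. Each term $a_ne_n$ in the definition of $\sigma(D)$ is $\preceq y$, so
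\begin{equation}\label{eq:cover}
S_Y\cap\sigma(D)\subseteq\bigcup_{e\in D,\ k\in\N}\Gamma(e/k).
\end{equation}

The first lemma is an abstract form of the exhaustion argument of Aron, Lohman and Suárez \cite{ALS}; compare \cite[Remark 5.2]{GG}.

\begin{lema}\label{lem:exhaust}
Let $A$ be a subset of a Banach space $X$. Suppose that for every $x\neq0$ there is $a\in A\setminus\{0\}$ with $a\preceq x$. Then every $x\in X$ is a finite or infinite sum $\sum_ka_k$ with $a_k\in A$ and $\sum_k\norm{a_k}=\norm x$.
\end{lema}

\begin{proof}
Let $r_1=x$. While $r_k\neq0$, choose $a_k\in A$ with $a_k\preceq r_k$ and
\[
\norm{a_k}\geq\tfrac12\sup\{\norm a:a\in A,\ a\preceq r_k\},
\]
and set $r_{k+1}=r_k-a_k$. Then $r_{k+1}\preceq r_k$ and $\norm{r_{k+1}}=\norm{r_k}-\norm{a_k}$. We are done if the process stops. Otherwise $\sum_k\norm{a_k}\leq\norm x$, so $(r_k)$ converges to some $r$, and $r\preceq r_k$ for all $k$. If $r\neq0$, a non-zero $a\in A$ with $a\preceq r$ gives $\norm{a_k}\geq\norm a/2$ for all $k$, which is absurd. Hence $r=0$.
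\end{proof}

\begin{lema}\label{lem:CCG}
For a Banach space $Y$, the following are equivalent.
\begin{itemize}
\item[i)] $Y$ is CCG.
\item[ii)] $S_Y$ is a countable union of contact sets.
\item[iii)] $Y$ is separable, and every non-empty closed set $F\subseteq S_Y$ has a non-empty relatively open subset that is covered by countably many contact sets.
\end{itemize}
\end{lema}

\begin{proof}
By \eqref{eq:cover}, i) implies ii) and iii). If $S_Y=\bigcup_n\Gamma(d_n)$, then Lemma \ref{lem:exhaust} with $A=\bigcup_n\K d_n$ gives i).

Assume iii). Let $O$ be the union of the open subsets of $S_Y$ that are covered by countably many contact sets. By the Lindelöf property, $O$ is so covered. If $F=S_Y\setminus O$ were non-empty, iii) would give an open set $V$ meeting $F$ such that $V\cap F$, and hence $V$, is so covered. Then $V\subseteq O$, a contradiction. Thus ii) holds.
\end{proof}

\section{Norm-attaining functions in $L_1(\mu,Y)$ with $Y$ arbitrary}\label{sec:general}

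We begin with individual functions. The next result extends the equivalence of i) and iii) in \cite[Theorem 3.2]{GG} from strictly convex spaces to all spaces. Its proof adapts the selection argument of \cite[Remark 5.8]{GG}.

\begin{thm}\label{thm:description}
Let $\mu$ be a measure, $Y$ a Banach space and $u\in L_1(\mu,Y)$. Then $u\in\NA_\pi(L_1(\mu)\pten Y)$ if and only if there is a countable set $D\subseteq S_Y$ such that $u(\omega)\in\sigma(D)$ almost everywhere.
\end{thm}

\begin{proof}
Let $u=\sum_nf_n\otimes e_n$ be optimal, with $e_n\in S_Y$. Almost everywhere, $u(\omega)=\sum_nf_n(\omega)e_n$ and $\norm{u(\omega)}\leq\sum_n|f_n(\omega)|$. Both sides of the inequality have the same integral, so they agree almost everywhere.

Conversely, let $D=\{e_n:n\in\N\}$ and let $Z$ be its closed span. The set
\[
\Big\{(y,a)\in Z\times\ell_1:y=\sum_na_ne_n,\ \norm a_1=\norm y\Big\}
\]
is closed and projects onto $\sigma(D)$. So $\sigma(D)$ is analytic, and (M2) gives a selector. The image under $u$ of the finite measure $\norm{u(\cdot)}\,d\mu$ is a Borel measure on $Z$. Almost everywhere for this measure, the selector agrees with a Borel map $(\beta_n)\colon Z\to\ell_1$ vanishing at $0$. The functions $f_n=\beta_n\circ u$ satisfy $u(\omega)=\sum_nf_n(\omega)e_n$ and $\norm{u(\omega)}=\sum_n|f_n(\omega)|$ almost everywhere. Hence $u=\sum_nf_n\otimes e_n$ is optimal.
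\end{proof}

\begin{defi}
A Banach space $Y$ is \emph{almost CCG} if for every Radon probability $m$ on $S_Y$ there is a contact set $\Gamma(d)$ with $m(\Gamma(d))>0$.
\end{defi}

In the real case this means that every Radon probability on $S_Y$ gives positive mass to some closed ball properly contained in $B_Y$. By Lemma \ref{lem:CCG}, a real space is CCG when countably many such balls cover $S_Y$. In both the real and the complex case, CCG spaces are almost CCG, so the following theorem contains \cite[Theorem 5.4]{GG}.

\begin{thm}\label{thm:main}
Let $Y$ be a real or complex Banach space and let $\mu$ be a measure that is not purely atomic. The following are equivalent.
\begin{itemize}
\item[i)] $\NA_\pi(L_1(\mu)\pten Y)=L_1(\mu)\pten Y$.
\item[ii)] $\NA_\pi(L_1(\nu)\pten Y)=L_1(\nu)\pten Y$ for every measure $\nu$.
\item[iii)] Every Radon probability on $S_Y$ is concentrated on $\sigma(D)$ for some countable $D\subseteq S_Y$.
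\item[iv)] $Y$ is almost CCG.
\end{itemize}
\end{thm}

\begin{proof}
The implication ii) $\Rightarrow$ i) is trivial, and iii) $\Rightarrow$ iv) follows from \eqref{eq:cover}.

i) $\Rightarrow$ iii) Let $m$ be a Radon probability on $S_Y$. By (M1) it is the distribution of a separably valued measurable map on an atomless set $A$ with $0<\mu(A)<\infty$. Extend this map by zero and apply Theorem \ref{thm:description}.

iv) $\Rightarrow$ ii) Let $u\in L_1(\nu,Y)$ be non-zero, and put $\tilde u(\omega)=u(\omega)/\norm{u(\omega)}$ where $u(\omega)\neq0$. The image of $\norm{u(\cdot)}\,d\nu$ under $\tilde u$ is a non-zero finite Radon measure on $S_Y$. Hence there is $d$ such that $E=\tilde u^{-1}(\Gamma(d))$ has positive measure.

For $y\in\Gamma(d)$, let $\theta(y)$ be the element of the compact set $\{\theta\in\T:\theta d\preceq y\}$ with least argument in $[0,2\pi)$. The map $\theta$ is Borel, since the sets $\{y:\arg\theta(y)\leq t\}$ are closed. Let $f(\omega)=\norm{u(\omega)}\theta(\tilde u(\omega))$ on $E$ and $f=0$ elsewhere. Then $f(\omega)d\preceq u(\omega)$ for all $\omega$. Integrating, $0\neq f\otimes d\preceq u$ in $L_1(\nu,Y)$. Now apply Lemma \ref{lem:exhaust} to the set of elementary tensors.
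\end{proof}

The next consequence was obtained for strictly convex spaces in \cite[Proposition 3.10]{GG}.

\begin{coro}
If $\mu$ is not purely atomic, then the complement of $\NA_\pi(L_1(\mu)\pten Y)$ is either empty or dense.
\end{coro}

\begin{proof}
If it is non-empty, some Radon probability $m$ on $S_Y$ vanishes on all contact sets. Given $u$ and $\varepsilon>0$, choose an atomless set $A$ of positive measure with $\int_A(1+\norm{u(\omega)})\,d\mu<\varepsilon$. Redefine $u$ on $A$ as a map with distribution $m$. The new function is within $\varepsilon$ of $u$, and it does not attain its norm, by Theorem \ref{thm:description} and \eqref{eq:cover}.
\end{proof}

We record two necessary conditions for later use.

\begin{lema}\label{lem:necessary}
Let $Y$ be almost CCG.
\begin{itemize}
\item[a)] Every $1$-complemented subspace of $Y$ is almost CCG.
\item[b)] If $Y$ is separable and $E\subseteq\ext B_Y$ is analytic with $\T E=E$, then $E=\T D$ for a countable set $D$.
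\end{itemize}
\end{lema}

\begin{proof}
a) Let $P$ be a norm-one projection onto $Z$. If $y\in S_Z$ and $\theta d\preceq y$, then
\[
1\leq\norm{Pd}+\norm{y-\theta Pd}\leq\norm d+\norm{y-\theta d}=1.
\]
So $\norm{Pd}=\norm d$ and $y\in\Gamma(Pd)$.

b) Let $(f_n)\subseteq Y^*$ separate points. Let $D$ be the set of $y\in E$ for which the first non-zero term of $(f_n(y))$ is positive. Then $D$ is analytic, $E=\T D$, and each contact set contains at most one point of $D$. If $D$ were uncountable, it would contain a Cantor set. An atomless probability on that set would vanish on all contact sets.
\end{proof}

\section{Spaces $Y$ for which the CCG property is necessary}\label{sec:converse}

A Banach space has the \emph{finite-infinite intersection property} if a family of closed balls has a common point whenever each finite subfamily does. Every space that is $1$-complemented in its bidual has it: intersect the corresponding weak$^*$ compact balls of the bidual and project. This covers dual spaces and $L_1$-spaces.

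The proof of our first converse uses types in the sense of Krivine and Maurey \cite{KM}, and a minimax argument modelled on Kelley's intersection numbers \cite{Kelley}. The idea is to apply norm-attainment a second time, to the centres of the inscribed balls.

\begin{thm}\label{thm:IP}
Let $Y$ be a separable Banach space with the finite-infinite intersection property. Then $Y$ is almost CCG if and only if it is CCG.
\end{thm}

\begin{proof}
Let $Y$ be almost CCG and let $F\subseteq S_Y$ be non-empty and closed. We verify Lemma \ref{lem:CCG} iii).

For $n\in\N$, let $\mathcal T_n$ be the pointwise closure of the set of functions $y\mapsto\norm{y-d}$ on $Y$, where $\norm d=1/n$. Its elements $\tau$ are $1$-Lipschitz and satisfy $\tau(0)=1/n$. So $\mathcal T_n$ is compact and metrizable, and $\tau(y)$ is jointly continuous in $(y,\tau)$. Put
\[
F_\tau=\Big\{y\in F:\min_{\theta\in\T}\tau(\theta y)\leq1-\frac1n\Big\},\qquad
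\alpha_n(m)=\sup_{\tau\in\mathcal T_n}m(F_\tau)\quad(m\in\mathcal P(F)).
\]
The set $\{(y,\tau):y\in F_\tau\}$ is closed, and $F_\tau=F\cap\Gamma(d)$ when $\tau=\norm{\cdot-d}$. The function $\alpha_n$ is convex. It is upper semicontinuous by (M4) and the compactness of $\mathcal T_n$.

\emph{Step 1. There are $n$ and a non-empty relatively open $U\subseteq F$ such that $\alpha_n(m)\geq1/n$ for every $m\in\mathcal P(F)$ concentrated on $U$.}

We have $\Gamma(d)\subseteq\Gamma(td)$ for $0<t\leq1$. Since $Y$ is almost CCG, the closed sets $\{\alpha_n\geq1/n\}$ therefore cover $\mathcal P(F)$. By Baire's theorem, one of them contains a neighbourhood of a finitely supported probability $m_0=\sum_{i=1}^pa_i\delta_{y_i}$. Suppose that no neighbourhood of any $y_i$ can serve as $U$. Then there are $m_{i,j}\in\mathcal P(F)$, concentrated on $B(y_i,1/j)$, with $\alpha_n(m_{i,j})<1/n$. The measures $\sum_ia_im_{i,j}$ converge to $m_0$ as $j\to\infty$, and $\alpha_n<1/n$ on them by convexity. This is a contradiction.

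\emph{Step 2. There is $\pi\in\mathcal P(\mathcal T_n)$ such that}
\begin{equation}\label{eq:minimax}
\pi\{\tau:y\in F_\tau\}\geq1/n\quad\text{for every }y\in U.
\end{equation}

Let $A\subseteq U$ be finite. There are finitely many sets $A\cap F_\tau$, and by Step 1 every probability on $A$ gives mass at least $1/n$ to one of them. Von Neumann's minimax theorem yields a finitely supported $\pi$ that satisfies the inequality for all $y\in A$. For each $y$, the inequality defines a closed subset of the compact space $\mathcal P(\mathcal T_n)$. So one $\pi$ works for all $y\in U$.

\emph{Step 3. The set $U$ is covered by countably many contact sets.}

Let $\tau\in\mathcal T_n$. Any finitely many of the balls $B(y,\tau(y)+\varepsilon)$, with $y\in Y$ and $\varepsilon>0$, have a common point. So there is $d\in Y$ with $\norm{y-d}\leq\tau(y)$ for all $y$. The set of such pairs $(\tau,d)$ is closed, and (M2) gives a universally measurable choice $\tau\mapsto d_\tau$. Taking $y=0$ shows that $\norm{d_\tau}\leq1/n$. If $y\in F_\tau$, then $\norm{\theta y-d_\tau}\leq1-1/n$ for some $\theta\in\T$. This forces $\norm{d_\tau}=1/n$ and $y\in\Gamma(d_\tau)$.

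The function $\tau\mapsto d_\tau$ belongs to $L_1(\pi,Y)$. By Theorems \ref{thm:main} and \ref{thm:description}, there is a countable $D\subseteq S_Y$ with $d_\tau\in\sigma(D)$ for $\pi$-almost every $\tau$. Given $y\in U$, by \eqref{eq:minimax} there is $\tau$ with $y\in F_\tau$ and $d_\tau\in\sigma(D)$. Then $0\neq ae\preceq\theta d_\tau\preceq y$ for some $e\in D$, $a\in\K$ and $\theta\in\T$. Hence $U\subseteq\bigcup_{e\in D,\,k\in\N}\Gamma(e/k)$.
\end{proof}

We turn to spaces with the RNP. In these, bounded martingales converge in $L_1$ \cite[Chapter V]{DU}. Edgar \cite{Edgar} used this to represent each point of a separable closed bounded convex set by a measure on its extreme points. We need a version that depends definably on the point, and we obtain it by adapting his martingale method. Let $\mathbb P$ be the product Lebesgue measure on $[0,1]^\N$.

\begin{lema}\label{lem:Edgar}
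Let $Y$ be separable with the RNP, and let $F\subseteq S_Y$ be non-empty and closed. There are a dense $G_\delta$ subset $G$ of $F$ and a Borel map $y\mapsto u^y$ from $G$ to $L_1(\mathbb P,Y)$ such that, for each $y\in G$, we have $\int u^y\,d\mathbb P=y$ and $u^y\in\ext B_Y$ almost surely.
\end{lema}

\begin{proof}
Let $\mathcal U\subseteq L_1(\mathbb P,Y)$ be the Polish space of $B_Y$-valued functions. Let $\mathbb E_n$ be the conditional expectation on the first $n$ coordinates, and $\mathcal U_n=\{u\in\mathcal U:\mathbb E_nu=u\}$. Fix an injective operator $T\colon Y\to\ell_2$ with $\norm T\leq1$, and put $\varphi(u)=\int\norm{Tu}^2d\mathbb P$. Then $\varphi\colon\mathcal U\to[0,1]$ is continuous, and $\varphi(\mathbb E_nu)\leq\varphi(u)$.

Set $G_0=F$ and $u_0^y\equiv y$. Suppose that $y\mapsto u_n^y\in\mathcal U_n$ is continuous on a dense $G_\delta$ set $G_n\subseteq F$, and let
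\[
s_n(y)=\sup\{\varphi(v):v\in\mathcal U_{n+1},\ \mathbb E_nv=u_n^y\}.
\]
For each integer $j$, the Borel set
\[
\{(y,v)\in G_n\times\mathcal U_{n+1}:\mathbb E_nv=u_n^y,\ \varphi(v)>j2^{-n}\}
\]
projects onto $\{s_n>j2^{-n}\}$. Use its selector from (M2) on $\{j2^{-n}<s_n\leq(j+1)2^{-n}\}$. This gives a Baire measurable map $y\mapsto u_{n+1}^y\in\mathcal U_{n+1}$ with
\[
\mathbb E_nu_{n+1}^y=u_n^y,\qquad\varphi(u_{n+1}^y)>s_n(y)-2^{-n}.
\]
By (M3), it is continuous on a dense $G_\delta$ set $G_{n+1}\subseteq G_n$.

For $y\in G=\bigcap_nG_n$, the martingale $(u_n^y)$ converges to some $u^y\in\mathcal U$ with $\mathbb E_nu^y=u_n^y$. In particular $\int u^y\,d\mathbb P=y$. The map $y\mapsto u^y$ is Borel, as a pointwise limit of continuous maps.

Suppose that $u^y$ is not almost surely extreme. Applying (M2) to the set $\{(x,h):h\neq0,\ \norm{x\pm h}\leq1\}$, we find a non-zero $h\in L_1(\mathbb P,Y)$ with $u^y\pm h\in\mathcal U$. By (M1), there is a measurable map $(\psi,\epsilon)\colon[0,1]\to[0,1]^\N\times\{-1,1\}$ whose distribution is the product of $\mathbb P$ and the uniform probability. Fix $n$ and define
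\[
v(\omega)=u^y(\omega')+\epsilon(\omega_{n+1})h(\omega'),\qquad\text{where }\omega'=(\omega_1,\ldots,\omega_n,\psi(\omega_{n+1})).
\]
Then $v\in\mathcal U_{n+1}$ and $\mathbb E_nv=u_n^y$. By the parallelogram law,
\[
\varphi(u^y)+\int\norm{Th}^2d\mathbb P=\varphi(v)\leq s_n(y)<\varphi(u^y_{n+1})+2^{-n}\leq\varphi(u^y)+2^{-n}.
\]
Since $n$ is arbitrary, $h=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:RNP}
For a separable Banach space $Y$ with the RNP, the following are equivalent.
\begin{itemize}
\item[i)] $Y$ is almost CCG.
\item[ii)] $Y$ is CCG.
\item[iii)] $\ext B_Y=\T D$ for a countable set $D$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:CCG}, ii) implies i) and iii). For the other implications, let $F$, $G$ and $u^y$ be as in Lemma \ref{lem:Edgar}, and let $m_y\in\mathcal P(S_Y)$ be the distribution of $u^y$. We claim that, for $y\in G$ and $e\in S_Y$,
\begin{equation}\label{eq:atom}
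m_y(\T e)>0\quad\Longrightarrow\quad y\in\Gamma(e/k)\text{ for some }k\in\N.
\end{equation}
Indeed, let $A=\{u^y\in\T e\}$ and $x=\int_Au^y\,d\mathbb P\in\K e$. Then $\norm x\leq\mathbb P(A)$ and $\norm{y-x}\leq1-\mathbb P(A)$. As $\norm y=1$, both are equalities, so $0\neq x\preceq y$.

iii) $\Rightarrow$ ii) Given $y\in S_Y$, take $F=\{y\}$. Then $m_y(\T e)>0$ for some $e\in D$. So \eqref{eq:atom} gives Lemma \ref{lem:CCG} ii).

i) $\Rightarrow$ ii) Let $F\subseteq S_Y$ be non-empty and closed. The map $y\mapsto m_y$ is Borel, so by (M4) the set $\{(y,e)\in G\times S_Y:m_y(\T e)>0\}$ is Borel. Its projection $E$ on the second factor is analytic, is invariant under $\T$, and consists of extreme points. By Lemma \ref{lem:necessary} b), $E=\T D_0$ with $D_0$ countable.

For $y\in G$, the measure $m_y$ charges some $\Gamma(d)$ and is concentrated on the extreme points. So it charges $\T d/\norm d$, and hence $m_y(\T e)>0$ for some $e\in D_0$. By \eqref{eq:atom}, the closed sets $\Gamma(e/k)$ with $e\in D_0$ and $k\in\N$ cover $G$. By Baire's theorem, one of them contains a non-empty relatively open subset of $F$. Lemma \ref{lem:CCG} iii) applies.
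\end{proof}

We now consider the real Lipschitz-free space $\mathcal F(M)$ over a complete metric space $(M,d_M)$; see \cite{Weaver}. Recall that $M$ is \emph{purely $1$-unrectifiable} if it contains no bi-Lipschitz image of a compact subset of $\R$ of positive measure. By \cite[Theorem C]{AGPP}, this is equivalent to $\mathcal F(M)$ having the RNP.

Call a pair $\{p,q\}$ of distinct points an \emph{edge} if $d_M(p,r)+d_M(r,q)>d_M(p,q)$ for all $r\notin\{p,q\}$. By \cite[Theorem 1.1]{AP} and \cite[Theorem 3.1]{APS}, the extreme points of $B_{\mathcal F(M)}$ are exactly the molecules $\pm(\delta(p)-\delta(q))/d_M(p,q)$ associated with edges.

Almost isometric copies of $L_1$ in $\mathcal F(M)$ are constructed in \cite{AGPP}. We need an exact and complemented copy, which we get by thinning the set of parameters.

\begin{lema}\label{lem:L1}
If $M$ is not purely $1$-unrectifiable, then $\mathcal F(M)$ has a $1$-complemented subspace isometric to $L_1[0,1]$.
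\end{lema}

\begin{proof}
Let $\gamma\colon K\to M$ be bi-Lipschitz, with $K\subseteq[0,1]$ compact and $\lambda(K)>0$. Extend $\gamma$ to a Lipschitz curve in an $\ell_\infty(I)$ containing $M$. By metric differentiability \cite{Kirchheim}, the limit
\[
\rho(t)=\lim_{K\ni s\to t}\frac{d_M(\gamma(s),\gamma(t))}{|s-t|}
\]
exists for almost every $t\in K$. It is bounded and bounded away from zero. By the theorems of Egorov and Lusin, after shrinking $K$ we may assume that the convergence is uniform and that $\rho$ is continuous on $K$.

Fix $\varepsilon_n>0$ with $\sum_{n\geq1}\varepsilon_n<\lambda(K)$. Choose reciprocals of integers $r_0>r_1>\cdots$ such that, for $n\geq1$ and $s<t$ in $K$ with $t-s\leq r_{n-1}$,
\[
d_M(\gamma(s),\gamma(t))\geq\Big(1-\frac{\varepsilon_n}2\Big)(t-s)\max_{K\cap[s,t]}\rho.
\]
Let $O_n=r_n\mathbb Z+(0,\varepsilon_nr_n)$. Since $\lambda(O_n\cap[0,1])=\varepsilon_n$, there is a compact set $A\subseteq K\setminus\bigcup_{n\geq1}O_n$ of positive measure and diameter at most $r_0$. Given $s<t$ in $A$, take $n$ with $r_n<t-s\leq r_{n-1}$. Then $\lambda(O_n\cap[s,t])\geq\varepsilon_n(t-s)/2$. Hence the function $H(t)=\int_{A\cap[0,t]}\rho\,d\lambda$ satisfies
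\[
|H(t)-H(s)|\leq d_M(\gamma(s),\gamma(t))\qquad(s,t\in A).
\]
Put $\ell=H(1)$ and take $\gamma(\min A)$ as the base point of $M$. By McShane's theorem there is a $1$-Lipschitz map $g\colon M\to[0,\ell]$ with $g\circ\gamma=H$ on $A$. It induces a contraction $\widehat g\colon\mathcal F(M)\to\mathcal F([0,\ell])=L_1[0,\ell]$, where the duality is $\langle h,\psi\rangle=\int h\psi'$. Note that $H$ carries the measure $\rho\,d\lambda|_A$ to Lebesgue measure on $[0,\ell]$.

For $f\in\operatorname{Lip}_0(M)$, let $\tilde f$ be $f\circ\gamma|_A$ extended affinely over the gaps of $A$. Then $|\tilde f'|\leq\operatorname{Lip}(f)\rho$ almost everywhere on $A$. The operator $f\mapsto\tilde f'\in L_\infty$ is bounded. It is weak$^*$ continuous on bounded sets, where weak$^*$ convergence of Lipschitz functions is pointwise convergence, and so it is weak$^*$ continuous. Therefore
\[
\langle Jh,f\rangle=\int_A(h\circ H)\,\tilde f'\,d\lambda
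\]
defines a contraction $J\colon L_1[0,\ell]\to\mathcal F(M)$.

Let $\psi\in C^1[0,\ell]$ with $\psi(0)=0$, and let $f=\psi\circ g$. Then $\tilde f=\psi\circ H$ on $A$, so $\tilde f'=(\psi'\circ H)\rho$ almost everywhere on $A$. Thus $\langle\widehat gJh,\psi\rangle=\int_0^\ell h\psi'\,d\lambda$. It follows that $\widehat gJ$ is the identity. So $J$ is an isometry and $J\widehat g$ is a norm-one projection onto its range.
\end{proof}

\begin{thm}\label{thm:free}
For a complete separable metric space $M$, the following are equivalent.
\begin{itemize}
\item[i)] $\mathcal F(M)$ is almost CCG.
\item[ii)] $\mathcal F(M)$ is CCG.
\item[iii)] $M$ is purely $1$-unrectifiable and has only countably many edges.
\end{itemize}
\end{thm}

\begin{proof}
The space $L_1[0,1]$ is not almost CCG, by \cite[Theorem 4.10]{GG} and Theorem \ref{thm:main}. By Lemmas \ref{lem:L1} and \ref{lem:necessary} a), each of the three conditions thus forces $M$ to be purely $1$-unrectifiable. Then $\mathcal F(M)$ is separable and has the RNP. Theorem \ref{thm:RNP} and the description of the extreme points finish the proof.
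\end{proof}

\section{Norm-attainment beyond CCG spaces}\label{sec:preduals}

From now on the scalars are real. An \emph{$L_1$-predual} is a space whose dual is isometric to some $L_1(\nu)$. In such a space, every finite family of pairwise intersecting closed balls has a common point \cite[Theorem 6.1]{Lindenstrauss}. The passage to compact sets of centres in the next proof is a standard iteration, in the spirit of the same memoir.

\begin{thm}\label{thm:predual}
Every real $L_1$-predual $Y$ is almost CCG. In fact, every compact set $K\subseteq S_Y$ of diameter at most $1$ lies in a single contact set.
\end{thm}

\begin{proof}
Every Radon probability on $S_Y$ charges such a set, so it suffices to prove the second statement. Let $K\neq\emptyset$. The set $K'=K\cup\{0\}$ has diameter $1$. Let $K_n\subseteq K'$ be finite and $2^{-n}$-dense in $K'$. The balls $B(y,1/2)$ with $y\in K'$ intersect pairwise, so there is $d_1\in\bigcap_{y\in K_1}B(y,1/2)$.

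Given $d_n\in\bigcap_{y\in K_n}B(y,1/2)$, we have $\norm{d_n-y}\leq1/2+2^{-n}$ for all $y\in K'$. So $B(d_n,2^{-n})$ and the balls $B(y,1/2)$ with $y\in K_{n+1}$ intersect pairwise. Let $d_{n+1}$ be a common point of them.

The sequence $(d_n)$ converges to some $d$ with $\norm{d-y}\leq1/2$ for all $y\in K'$. Hence $\norm d=1/2$ and $K\subseteq\Gamma(d)$.
\end{proof}

Together with Theorem \ref{thm:main}, this contains \cite[Corollaries 5.10--5.12]{GG} and removes the assumption of total disconnectedness.

\begin{coro}
Equality \eqref{eq:all} holds for every measure $\mu$ if $Y$ is a real space $C(K)$ or $C_0(L)$, the space of continuous affine functions on a Choquet simplex, or the Gurariĭ space.
\end{coro}

The restriction to real scalars is needed. The complex space $\ell_\infty^2$ is not CCG \cite[Remark 5.14]{GG}, so it is not almost CCG by Theorem \ref{thm:RNP}.

We can now show that the converse of \cite[Theorem 5.4]{GG} fails for separable spaces.

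\begin{ejem}\label{ex:Mspace}
\emph{There is an $L_1$-predual isomorphic to $c_0$ that is not CCG.}

Let $w(k,n)=1-1/k$ and $Y=c_0(\N^2)\oplus\R w\subseteq\ell_\infty(\N^2)$. For $x\in c_0(\N^2)$ we have $|x+tw|-|t|w\in c_0(\N^2)$. So $Y$ is a closed sublattice of $\ell_\infty(\N^2)$, and hence an $L_1$-predual by Kakutani's theorem.

Let $e_k=x_k+t_kw$, $k\in\N$, be any sequence in $S_Y$. Then $|t_k|\leq1$, so $\lim_n|e_k(k,n)|\leq1-1/k$. Choose $n_k$ with $|e_k(k,n_k)|<1$. The vector
\[
y=w+\sum_k\frac1k\chi_{\{(k,n_k)\}}\in S_Y
\]
equals $1$ at each $(k,n_k)$. If $ae_k\preceq y$, then \eqref{eq:functional} gives $ae_k(k,n_k)=|a|$, so $a=0$. Thus $y\notin\sigma(\{e_k:k\in\N\})$.
\end{ejem}

In all the almost CCG spaces seen so far, each compact subset of the sphere is covered by countably many contact sets. This property lies between CCG and almost CCG, and it would be a natural measure-free characterization. However, it is not necessary either.

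\begin{thm}\label{thm:compact}
There is an almost CCG space $Y$, isomorphic to $c_0$, with a compact set $K\subseteq S_Y$ that is not covered by countably many contact sets.
\end{thm}

\begin{proof}
Let $Z=\R^2\oplus_\infty c_0$ and $Y=\R\oplus_\infty c_0(Z)$, with the supremum norms denoted by $|\cdot|$. Write $y=(t,(z_k)_k)$ and $z_k=(a_k,b_k,(x_{k,n})_n)$. Define
\[
s_{k,n}(y)=t-2na_k+n^2b_k-kx_{k,n},
\]
and choose $\eta_{k,n}>0$ with $\eta_{k,n}|s_{k,n}(y)|\leq2^{-k-n}|y|$ for all $y$. Give $Y$ the equivalent norm
\[
\norm y=\max\Big\{|y|,\ \sup_{k,n}|t-\eta_{k,n}s_{k,n}(y)|\Big\}.
\]
The face $F=\{y\in B_Y:t=1\}$ consists of the $y$ with $t=1$, $|z_k|\leq1$ and $s_{k,n}(y)\geq0$ for all $k,n$. Letting $n\to\infty$, we see that for $y\in F$ and each $k$ one of the alternatives
\begin{equation}\label{eq:alt}
b_k>0,\qquad b_k=0>a_k,\qquad a_k=b_k=0
\end{equation}
holds. In particular,
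\begin{equation}\label{eq:liminf}
\liminf_ns_{k,n}(y)\geq1\qquad(y\in F,\ k\in\N).
\end{equation}

\emph{The compact set.} Let $p_n=(1/n,1/n^2,0)\in Z$ and
\[
K=\big\{(1,(z_k)):z_k\in\{0\}\cup\{p_n:n\geq k\}\text{ for every }k\big\}.
\]
Each factor is compact and lies in $k^{-1}B_Z$, so $K$ is compact. If $y\in K$ and $z_k=p_n$, then $s_{k,j}(y)=(1-j/n)^2$, while $s_{k,j}(y)=1$ if $z_k=0$. So $K\subseteq F$.

Let $(e_k)$ be a sequence in $S_Y$. By \eqref{eq:liminf}, we can choose $n_k\geq k$ so that $s_{k,n_k}(e_k)\neq0$ whenever $e_k\in F\cup-F$. Put $y=(1,(p_{n_k})_k)\in K$. The functionals $t$ and $t-\eta_{k,n_k}s_{k,n_k}$ both equal $1$ at $y$. If $ae_k\preceq y$ with $a\neq0$, then \eqref{eq:functional} gives $e_k\in F\cup-F$ and $s_{k,n_k}(e_k)=0$, contrary to our choice. So countably many contact sets cannot cover $K$.

\emph{The space is almost CCG.} We use the following observation. Let $y^0\in B_Y$ and $\Phi\subseteq B_{Y^*}$, and suppose that for some $c<1$ we have $f(y^0)\leq c$ for all but finitely many $f\in\Phi$. Then
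\begin{equation}\label{eq:reflect}
f(2y-y^0)\leq1\quad\text{for all }f\in\Phi\text{ and all }y\in B_Y\text{ close enough to }y^0.
\end{equation}
Indeed, this is clear when $f(y^0)=1$, and the other values $f(y^0)$ are bounded away from $1$.

Let $m$ be a Radon probability on $S_Y$. Suppose first that its support contains a point $y^0$ with $|t|<1$. Then \eqref{eq:reflect} applies to the family of all functionals defining the norm. So $\Gamma(y^0/2)$ is a neighbourhood of $y^0$ in $S_Y$, and it has positive measure.

Otherwise $m(F\cup-F)=1$, and by symmetry we may assume $m(F)>0$. Choose $k_0\geq1$ and a Borel set $L_0\subseteq F$ of positive measure such that:
\begin{itemize}
\item $|z_k|\leq1/4$ for all $y\in L_0$ and $k>k_0$;
\item for each $k\leq k_0$, the same alternative in \eqref{eq:alt} holds throughout $L_0$.
\end{itemize}
For $k>k_0$, use \eqref{eq:liminf} to choose $N_k$ with
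\[
m\{y\in L_0:s_{k,n}(y)<1/2\text{ for some }n>N_k\}<2^{-k}m(L_0).
\]
Let $L\subseteq L_0$ be a compact set of positive measure that avoids all these exceptional sets. Let $y^0=(1,(z_k^0))\in L$ be a point in the support of $m|_L$. Define $d=(1,(d_k))\in Y$ by
\[
d_k=z_k^0\quad(k\leq k_0),\qquad d_k=\big(0,0,k^{-1}\chi_{\{1,\ldots,N_k\}}\big)\quad(k>k_0).
\]
For $k>k_0$, the number $s_{k,n}(d)$ is $0$ if $n\leq N_k$ and $1$ otherwise. Thus $d\in F$.

We claim that $y'=2y-d$ belongs to $F$ for all $y\in L$ close enough to $y^0$. Its first coordinate is $1$. For $k>k_0$ we have $|z_k'|\leq1/2+1/k\leq1$, and $s_{k,n}(y')=2s_{k,n}(y)-s_{k,n}(d)\geq0$ by the choice of $N_k$.

For $k\leq k_0$ we have $z_k'=2z_k-z_k^0$, and $y$ and $y^0$ satisfy the same alternative in \eqref{eq:alt}. So there are $n_0$ and a neighbourhood of $y^0$ in $L$ on which
\[
n^2b_k'-2na_k'\geq0\quad\text{and}\quad k|x_{k,n}'|\leq1\qquad(k\leq k_0,\ n>n_0).
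\]
Hence $s_{k,n}(y')\geq0$ for these indices. The remaining conditions are $|z'_k|\leq1$ and $s_{k,n}(y')\geq0$ for $k\leq k_0$ and $n\leq n_0$. They follow from \eqref{eq:reflect}, applied to the coordinate functionals, their negatives, and the finitely many $t-\eta_{k,n}s_{k,n}$ involved. This proves the claim.

Thus $\Gamma(d/2)$ contains a neighbourhood of $y^0$ in $L$, and $m(\Gamma(d/2))>0$.
\end{proof}

Both counterexamples are isomorphic to $c_0$. We have not been able to decide whether a copy of $c_0$ is unavoidable.

\begin{question}
Is every separable almost CCG space that contains no copy of $c_0$ a CCG space?
\end{question}

\section{Norm-attainment in $L_1(\mu,Y)$ with $Y$ polyhedral}\label{sec:poly}

A space is \emph{polyhedral} if the unit ball of each finite-dimensional subspace is a polytope. It is \emph{(VI)-polyhedral} if each $x\in S_Y$ has a neighbourhood $V$ such that $[x,z]\subseteq S_Y$ for all $z\in V\cap S_Y$. The latter class is contained in the former. It contains the (IV)- and (V)-polyhedral spaces, and all subspaces of $c_0(I)$; see \cite{DP,DRRS}. For this class, \cite[Question 5.13]{GG} has a positive answer.

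\begin{prop}\label{prop:VI}
Every (VI)-polyhedral Banach space is almost CCG, and it is CCG if it is separable.
\end{prop}

\begin{proof}
Let $x\in S_Y$ and let $V$ be as in the definition. For $y\in S_Y$ close to $x$, put $c=\norm{2y-x}$. Then $z=(2y-x)/c\in V\cap S_Y$, so $2=\norm{x+cz}=1+c$. Hence $c=1$, and $\Gamma(x/2)$ is a neighbourhood of $x$ in $S_Y$. For the first statement, take $x$ in the support of the given measure. For the second, apply Lemma \ref{lem:CCG}.
\end{proof}

Polyhedral spaces with many extreme points were constructed by De Bernardi \cite{DB}. Those norms are (V)-polyhedral, so Proposition \ref{prop:VI} applies to them. The next example shows that the answer to \cite[Question 5.13]{GG} is nevertheless negative.

\begin{thm}\label{thm:poly}
There is a polyhedral Banach space $Y$, isomorphic to $c_0$, whose unit ball has a Cantor set of exposed points. For every measure $\mu$ that is not purely atomic, $\NA_\pi(L_1(\mu)\pten Y)\neq L_1(\mu)\pten Y$.
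\end{thm}

\begin{proof}
Let $Y=\R\oplus c_0$, with coordinates $(t,(x_k))$. For $s\in\{-1,1\}^\N$, $k,n\in\N$ and $\theta=\pm1$, consider the functionals
\begin{gather*}
\ell_{s,k}=s_kx_k-2^{-k}t,\qquad g_s=t+\sum_{k=1}^\infty3^{-k}\ell_{s,k},\\
f_{s,n,\theta}=t+\sum_{k=1}^n3^{-k}\ell_{s,k}+\theta3^{-n}\ell_{s,n}.
\end{gather*}
Let $\mathcal B$ consist of all the $\pm x_k$ and $\pm f_{s,n,\theta}$, and put $\norm y=\sup_{f\in\mathcal B}f(y)$. The set $\mathcal B$ is bounded and $f_{s,1,-1}=t$, so this is an equivalent norm. For each $n$ there are only finitely many functionals $f_{s,n,\theta}$. Hence every sequence of distinct elements of $\mathcal B$ has a subsequence converging weak$^*$ to $0$ or to some $\pm g_s$.

\emph{Exposed points.} Let $v_s=(1,(2^{-k}s_k)_k)$. These vectors form a Cantor set. For any $r\in\{-1,1\}^\N$ we have $\ell_{r,k}(v_s)\in\{0,-2^{1-k}\}$, and the coefficient of $\ell_{r,k}$ in $f_{r,n,\theta}$ lies in $[0,2\cdot3^{-k}]$. So $1/5\leq f_{r,n,\theta}(v_s)\leq1$. Therefore
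\[
\norm{v_s}=f_{s,n,\theta}(v_s)=g_s(v_s)=1.
\]
We claim that
\begin{equation}\label{eq:key}
\text{if }h\notin\R v_s,\text{ then }f_{s,n,\theta}(h)>g_s(h)\text{ for some }n\text{ and }\theta.
\end{equation}
Indeed, $(\ell_{s,k}(h))_k$ is then a non-zero null sequence. Choose $n$ where its modulus is largest, and let $\theta$ be the sign of $\ell_{s,n}(h)$. Then
\[
f_{s,n,\theta}(h)-g_s(h)=3^{-n}|\ell_{s,n}(h)|-\sum_{k>n}3^{-k}\ell_{s,k}(h)\geq\tfrac12\,3^{-n}|\ell_{s,n}(h)|>0.
\]
By \eqref{eq:key}, $g_s(y)<1$ for all $y\in B_Y\setminus\{v_s\}$. So $g_s$ exposes $v_s$.

\emph{Polyhedrality.} The supremum defining $\norm y$ is attained for every $y\in S_Y$. Otherwise $f_j(y)\to1$ for some distinct $f_j\in\mathcal B$. Then $\pm g_s(y)=1$ for some $s$, so $y=\pm v_s$, where the supremum is attained.

Let $E\subseteq Y$ be finite-dimensional, and suppose that $B_E$ is not a polytope. Then no finite subset of $\mathcal B$ norms $E$. So we can choose inductively $y_j\in S_E$ and $f_j\in\mathcal B$ with $f_j(y_j)=1$ and $f_i(y_j)<1$ for $i<j$. Both sequences consist of distinct elements. Passing to a subsequence, $y_j\to y$ with $y_j\neq y$, and $f_j\to g$ weak$^*$. Then $g(y)=1$. After changing all signs if necessary, $g=g_s$ and $y=v_s$ for some $s$. We may also assume that
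\[
\frac{y_j-v_s}{\norm{y_j-v_s}}\longrightarrow h\in S_E.
\]
Since $f_j(y_j-v_s)\geq0$, we get $g_s(h)\geq0$. Since $f_{s,n,\theta}(y_j-v_s)\leq0$, we get $f_{s,n,\theta}(h)\leq0$ for all $n$ and $\theta$. By \eqref{eq:key}, $h=cv_s$ for some $c\in\R$. The two inequalities then give $c=0$, contradicting $\norm h=1$. Hence $Y$ is polyhedral.

Finally, each contact set contains at most one of the extreme points $v_s$. An atomless probability on this Cantor set therefore vanishes on all contact sets, and Theorem \ref{thm:main} gives the last assertion.
\end{proof}

Explicitly, if $(r_k)$ are the Rademacher functions, then $u(\omega)=(1,(2^{-k}r_k(\omega))_k)$ is an element of $L_1([0,1],Y)$ with no optimal representation.

\end{document}
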